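\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}
\usepackage{hyperref}
\hypersetup{colorlinks=false,pdfborder={0 0 0}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{assumption*}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\1}[1]{\mathbf{1}\{#1\}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\RP}{\mathbb R_+}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\LD}{\ensuremath{\mathbf L(V,\varphi,\Psi)}}

\title[A short proof of subexponential lower bounds]{A short proof of subexponential lower bounds for $f$-ergodic Markov processes}
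\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bre\v{s}ar and Mijatovi\'c showed that their $\mathbf L$-drift condition bounds from below the tail of the invariant measure of an ergodic Markov process and its rate of convergence in $f$-variation. We give a direct proof, based on a path-wise inequality of Kac type and one application of optional stopping. It uses no petite sets, no Harris recurrence and no integral test. The resulting tail estimate has no iterated logarithm, and is of the exact order for a family of diffusions with polynomial, stretched exponential and exponential tails. The lower bounds on modulated moments follow from the same computation.
\end{abstract}

\maketitle

\section{Introduction}

Lyapunov drift conditions are the standard source of \textit{upper} bounds on the rate at which a Markov process $X$ approaches its invariant measure $\pi$ (see e.g.~\cite{MT,DFG}). A counterpart for \textit{lower} bounds, the $\mathbf L$-drift condition, was introduced by Bre\v{s}ar and Mijatovi\'c~\cite{BM}. It involves a Lyapunov function $V$, a function $\varphi$ which limits the speed at which $V(X)$ descends, and a function $\Psi$ which controls the probability that $V(X)$ climbs to a high level. The central result of~\cite{BM} converts these data into a lower bound on $\pi(V\geq r)$ for every $r$. A lower bound on the rate of convergence then follows from a short argument of Hairer~\cite{Hairer}.

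In~\cite{BM} the tail of $\pi$ is reached by contradiction, through an integrability criterion from the theory of Harris recurrence. In this paper we estimate it directly. Let $I$ be the time $V(X)$ spends in $[r,\infty)$ before it falls below a fixed level. For all large $r$, all $R>r$ and a suitable initial law, we show that
\begin{equation}
\label{eq:summary}
\pi(V\geq r)\ \gtrsim\ \E[I]\ \gtrsim\ \frac{1}{\Psi(R)}\cdot\frac{1/r-1/R}{\varphi(1/r)},
\end{equation}
with constants independent of $r$ and $R$. The first inequality is a consequence of stationarity. On the right-hand side, one factor bounds the probability of climbing to $R$ and the other bounds the mean duration of the descent from $R$ to $r$. Apart from the assumptions, the only tools are the strong Markov property and the optional stopping theorem at a bounded time.

Section~\ref{sec:main} states the results and discusses earlier work. Section~\ref{sec:examples} tests their sharpness on reflected diffusions. Section~\ref{sec:occupation} establishes the two inequalities in~\eqref{eq:summary}, and Section~\ref{sec:proofs} deduces the theorems. These two sections contain the entire proof. The claims about the examples are verified in Section~\ref{sec:examples_proofs}, and Section~\ref{sec:conclusion} concludes.

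\section{Main results}
\label{sec:main}

\subsection{Basic definitions}

Throughout, $X=(X_t)_{t\in\RP}$ is a strong Markov process with respect to a right-continuous filtration $(\cF_t)_{t\in\RP}$, where $\RP\coloneqq[0,\infty)$. It has c\`adl\`ag paths in a separable metric space $\cX$ and an invariant probability measure $\pi$. Ergodicity, Harris recurrence and local compactness, all assumed in~\cite{BM}, are not required.

We write $\P_x$ and $\E_x$ for probability and expectation when $X_0=x$, and set $\P_\pi\coloneqq\int_\cX\P_x\,\pi(\ud x)$. If $F$ is a measurable functional of the path of $X$, then $F\circ\theta_T$ denotes the same functional of $(X_{T+t})_{t\in\RP}$. For deterministic $\delta>0$, the variables $F$ and $F\circ\theta_\delta$ have the same law under $\P_\pi$. For a measurable $f:\cX\to[1,\infty)$, the \textit{$f$-variation} of a signed measure $\mu$ is $\|\mu\|_f\coloneqq\sup_{|u|\leq f}|\int_\cX u\,\ud\mu|$. Given a continuous $V:\cX\to[1,\infty)$, define the stopping times
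\[
T^{(r)}\coloneqq\inf\{t\geq0:V(X_t)>r\},\qquad S_{(r)}\coloneqq\inf\{t\geq0:V(X_t)<r\},
\]
where $\inf\emptyset\coloneqq\infty$. The words increasing and decreasing are used in the strict sense.

\subsection{Lower bounds on the invariant measure and the rate of convergence}

We recall the $\mathbf L$-drift condition of~\cite{BM}.

\begin{assumption*}[\LD]
The function $V:\cX\to[1,\infty)$ is continuous, and $\limsup_{t\to\infty}V(X_t)=\infty$ holds $\P_x$-a.s.\ for every $x\in\cX$. For some $\ell_0\in[1,\infty)$ the following are satisfied.

\noindent\textbf{(i)} The function $\varphi:(0,1]\to(0,\infty)$ is continuous and non-decreasing, and $r\varphi(1/r)$ decreases to $0$ as $r\uparrow\infty$. There is $b\in\RP$ such that, under every $\P_x$,
\[
1/V(X)-\int_0^\cdot\varphi(1/V(X_u))\,\ud u-b\int_0^\cdot\1{V(X_u)\leq\ell_0}\,\ud u\quad\text{is an $(\cF_t)$-supermartingale.}
\]
\textbf{(ii)} The function $\Psi:[1,\infty)\to[1,\infty)$ is differentiable, increasing and submultiplicative.\footnote{That is, $\Psi(r+s)/(\Psi(r)\Psi(s))$ is bounded for $r,s\geq1$. These three properties are listed to match~\cite{BM}. The proofs of our theorems use none of them.} For each $\ell>\ell_0$ there is $C_\ell\in(0,\infty)$ such that
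\[
\P_x(T^{(R)}<S_{(\ell)})\geq C_\ell/\Psi(R)\quad\text{whenever $R>\ell+1$ and $V(x)\geq\ell+1$.}
\]
\end{assumption*}

As in~\cite{BM}, for $\eps,q\in(0,1)$ and $r\geq1$ let
\[
L_{\eps,q}(r)\coloneqq r\varphi(1/r)\Psi(2r/(1-q))(\log\log r)^\eps,
\]
where $\log$ stands for the maximum of $1$ and the natural logarithm.

\begin{thm}[Tails of the invariant measure]
\label{thm:invariant}
Under \LD, there exists $c\in(0,1)$ such that
\begin{equation}
\label{eq:tail}
\pi(V\geq r)\geq c\,\frac{1/r-1/R}{\varphi(1/r)\Psi(R)}\qquad\text{for all $1\leq r<R<\infty$.}
\end{equation}
In particular, for all $\eps,q\in(0,1)$ the constant $c_{\eps,q}\coloneqq c/2$ satisfies
\begin{equation}
\label{eq:tail_BM}
\pi(V\geq r)\geq c_{\eps,q}/L_{\eps,q}(r)\qquad\text{for all $r\geq1$.}
\end{equation}
\end{thm}

In the next theorem, $\underline\pi(r)$ denotes either the right-hand side of~\eqref{eq:tail_BM}, with any constant for which that inequality is valid, or the right-hand side of~\eqref{eq:tail}, with any choice of $R=R(r)>r$.

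\begin{thm}[Lower bounds for $f$-variation]
\label{thm:rate}
Assume \LD. Let $f_\star,h:[1,\infty)\to[1,\infty)$ be continuous, and set $f\coloneqq f_\star\circ V$ and $\underline f(r)\coloneqq\inf_{u\geq r}f_\star(u)$. Suppose the following.

\noindent\textup{(a)} The function $g\coloneqq h/f_\star$ is an increasing bijection of $[1,\infty)$, and $v:\cX\times\RP\to[1,\infty)$ satisfies $\E_x[h\circ V(X_t)]\leq v(x,t)$ for all $x$ and $t$.

\noindent\textup{(b)} The function $a:[1,\infty)\to\RP$ is continuous, $A(s)\coloneqq sa(s)$ increases to infinity, and
\begin{equation}
\label{eq:a}
a(g(r))\leq\underline f(r)\,\underline\pi(r)\qquad\text{for all $r\geq1$.}
\end{equation}
Then
\[
\|\P_x(X_t\in\cdot)-\pi\|_f\geq\tfrac12\,a\big(A^{-1}(2v(x,t))\big)\qquad\text{for all $x\in\cX$ and $t\in\RP$.}
\]
\end{thm}

\begin{rem}
\label{rem:comparison}
(a) Inequality~\eqref{eq:tail_BM} is~\cite[Thm~2.1]{BM}. The stronger inequality~\eqref{eq:tail} has no iterated logarithm (cf.~\cite[Rem.~2.4(e)]{BM}), and its constant does not depend on $R$, so that $R/r$ may tend to one.

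\noindent(b) For non-decreasing $f_\star$ we have $\underline f=f_\star$, and Theorem~\ref{thm:rate} gives~\cite[Thm~2.2]{BM}. The case $f_\star\equiv1$ is the total variation bound~\cite[Cor.~2.3]{BM}. Monotonicity of $f_\star$ is not written among the hypotheses of~\cite[Thm~2.2]{BM}, but it is used in the proof: an integral involving $f_\star'$ is discarded as non-negative in~\cite[Cor.~5.6]{BM}. It is assumed explicitly in the sequel~\cite{BMR}. Example~\ref{ex:monotone} shows that without it the statement is false, which is why $\underline f$ appears in~\eqref{eq:a}.
\end{rem}

\subsection{Modulated moments}

The next result is~\cite[Thm~2.5]{BM}. There it is a step towards the tail of $\pi$, whereas here it is a by-product. For a Borel set $D$ and $\delta>0$, let $\tau_D(\delta)\coloneqq\inf\{t>\delta:X_t\in D\}$.

\begin{thm}
\label{thm:modulated}
Assume \LD. Let $D$ be a Borel set on which $V$ is bounded, $q\in(0,1)$ and $\eps\coloneqq(1-q)/2$. For a continuous non-decreasing $h:[1,\infty)\to[1,\infty)$, let $G_h$ be the inverse of $r\mapsto\eps h(r)/(r\varphi(1/r))$. Then for each $x\in\cX$ there are $C,\delta,u_0\in(0,\infty)$ such that
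\[
\P_x\left(\int_0^{\tau_D(\delta)}h\circ V(X_s)\,\ud s\geq u\right)\geq\frac{C}{\Psi(2G_h(u)/(1-q))}\qquad\text{for all $u>u_0$.}
\]
For $h\equiv1$, the left-hand side is $\P_x(\tau_D(\delta)\geq u)$.
\end{thm}

\subsection{Sketch of the proofs and comparison with the original argument}

The proof of~\eqref{eq:tail_BM} in~\cite{BM} has four stages. First, Theorem~\ref{thm:modulated} is established. Second, every petite set is shown to lie in a sublevel set of $V$ \cite[Lem.~5.4]{BM}. Third, a theorem of Meyn and Tweedie~\cite[Thm~1.2(b)]{MT93} turns these facts into an integral test for $\int h\circ V\,\ud\pi=\infty$ \cite[Cor.~5.5]{BM}. Fourth, if~\eqref{eq:tail_BM} fails along a sparse sequence of levels, a function $h$ contradicting the test is built along that sequence.

The third stage retains only whether an integral is finite, and the fourth has to recover a pointwise estimate from this information. We use instead an inequality between $\pi(V\geq r)$ and a mean occupation time, valid for each $r$ separately (Lemma~\ref{lem:kac}). It applies to a sublevel set of $V$ whether or not that set is petite, and so replaces the last three stages. Of the first stage, only a bound on an expectation is then needed (Lemma~\ref{lem:occupation}).

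\subsection{Related literature}\hfill

\smallskip
\noindent\textbf{$\mathbf L$-drift conditions.}
The idea of letting $V(X)$ climb and then controlling its descent by the supermartingale in (i) is due to~\cite{BM}. Our Lemma~\ref{lem:occupation} is a condensed form of~\cite[Lem.~4.2]{BM}, with a first-moment estimate added. Bre\v{s}ar, Mijatovi\'c and Roberts~\cite[Sec.~2.2]{BMR} develop the theory in discrete time, again deriving the tail of $\pi$ from modulated moments and excursions from small sets. Their bound allows any fixed ratio $R/r>1$, and its correction factor may tend to infinity arbitrarily slowly. For a fixed ratio, the gain here is thus in the proof rather than in the order of the bound.

\smallskip
\noindent\textbf{Invariant measures and excursions.}
Expressing an invariant measure through the mean occupation times of an excursion is classical, see Kac~\cite{Kac} and~\cite[Ch.~10]{MT}. It is also known that such formulae rest on stationarity alone, see~\cite{BK} and~\cite[Sec.~1]{Boyer}. Lemma~\ref{lem:kac} is a one-sided, continuous-time instance of this principle. The closest precedent for the scheme in~\eqref{eq:summary} is the work of Aspandiiarov and Iasnogorodski~\cite{AI} on countable Markov chains. They bound the invariant measure of a set by first passage probabilities and exit times, and estimate these using sub- and supermartingales (see also~\cite{MP}). Our contribution is to show that this scheme can be run in the full generality of~\cite{BM}, with no regeneration structure.

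\smallskip
\noindent\textbf{From tails to rates.}
The comparison of the tails of $\pi$ and $X_t$ in the proof of Theorem~\ref{thm:rate} is that of Hairer~\cite[Thm~3.6]{Hairer}, extended to $f$-variation in~\cite[Lem.~5.1]{BM}. We include it to keep the paper self-contained.

\section{Application to reflected diffusions}
\label{sec:examples}

Fix $\beta\in[0,1]$ and $\kappa>0$, with $\kappa>1$ if $\beta=1$. Let $X$ be the diffusion on $\cX=[1,\infty)$ given by
\begin{equation}
\label{eq:sde}
\ud X_t=-\kappa X_t^{-\beta}\,\ud t+\sqrt2\,\ud B_t+\ud K_t,
\end{equation}
where $B$ is a standard Brownian motion and $K$ is the continuous non-decreasing process reflecting $X$ at $1$. Put $U(r)\coloneqq\kappa\int_1^ry^{-\beta}\,\ud y$. By the classical theory of one-dimensional diffusions (see e.g.~\cite[Ch.~23]{Kallenberg}), $X$ is ergodic and positive Harris recurrent, visits every point, has invariant density proportional to $\mathrm e^{-U}$ and has scale function $\Psi(r)\coloneqq1+\int_1^r\mathrm e^{U(y)}\,\ud y$. The tail of $\pi$ is exponential for $\beta=0$, stretched exponential for $\beta\in(0,1)$ and polynomial for $\beta=1$.

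\begin{prop}[Matching orders]
\label{prop:sharp}
The process in~\eqref{eq:sde} satisfies \LD{} with $V(x)=x$, $\varphi(s)=(2+\kappa)s^{2+\beta}$ and $\Psi$ as above. For $R=r+r^\beta$, the ratio of the two sides of~\eqref{eq:tail} is bounded away from zero and infinity for $r\geq1$.
\end{prop}

\begin{exam}[Non-monotone weights]
\label{ex:monotone}
Let $\beta=0$ and $\kappa=1$. There exist a smooth $f_\star$ and functions $h,a,v$, with $v$ increasing in $t$, which satisfy the assumptions of Theorem~\ref{thm:rate} with~\eqref{eq:a} replaced by $a\circ g\leq f_\star c_{\eps,q}/L_{\eps,q}$, and for which the conclusion fails at $x=t=1$.
\end{exam}

\section{Occupation times of high levels}
\label{sec:occupation}

For levels $\ell,r\geq1$, consider the $[0,\infty]$-valued functional
\[
I=I_{\ell,r}\coloneqq\int_0^{S_{(\ell)}}\1{V(X_t)\geq r}\,\ud t.
\]
The first lemma does not use the $\mathbf L$-drift condition.

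\begin{lem}
\label{lem:kac}
For every $\delta>0$ we have $\E_\pi[\1{V(X_0)<\ell}\,I\circ\theta_\delta]\leq\delta\,\pi(V\geq r)$.
\end{lem}

\begin{proof}
Let $J\coloneqq\int_0^\delta\1{V(X_t)\geq r}\,\ud t$. Since $S_{(\ell)}\leq\delta+S_{(\ell)}\circ\theta_\delta$, we have $I\leq J+I\circ\theta_\delta$. Moreover, $I=0$ if $V(X_0)<\ell$. Hence, for every $n\in\N$ and on every path,
\[
I\wedge n+\1{V(X_0)<\ell}\,(I\wedge n)\circ\theta_\delta\ \leq\ J+(I\wedge n)\circ\theta_\delta.
\]
Take expectations under $\P_\pi$. By stationarity, the first and last terms have the same finite mean and cancel, while $\E_\pi[J]=\delta\,\pi(V\geq r)$. Now let $n\to\infty$ and use monotone convergence.
\end{proof}

\begin{lem}
\label{lem:occupation}
Assume \LD. If $\ell>\ell_0$, $R>r\geq\ell+1$ and $V(x)\geq\ell+1$, then
\begin{align}
\label{eq:mean}
\E_x[I]&\geq\frac{C_\ell}{\Psi(R)}\cdot\frac{1/r-1/R}{\varphi(1/r)},\\
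\label{eq:prob}
\P_x(I>t)&\geq\frac{C_\ell}{\Psi(R)}\big(1-r/R-r\varphi(1/r)t\big)\qquad\text{for all $t\in\RP$.}
\end{align}
\end{lem}

\begin{proof}
Write $S\coloneqq S_{(r)}$ and start the process at a point $y$ with $V(y)\geq R$. For $u<S$ we have $V(X_u)\geq r>\ell_0$, and so $\varphi(1/V(X_u))\leq\varphi(1/r)$. By right-continuity, $V(X_S)\leq r$ on $\{S<\infty\}$. Optional stopping of the supermartingale in (i) at $S\wedge t$ therefore gives
\[
\P_y(S\leq t)/r\leq\E_y[1/V(X_{S\wedge t})]\leq1/R+\varphi(1/r)\,\E_y[S\wedge t].
\]
It follows that
\begin{equation}
\label{eq:descent}
\E_y[S]\geq\frac{1/r-1/R}{\varphi(1/r)}\qquad\text{and}\qquad\P_y(S>t)\geq1-r/R-r\varphi(1/r)t.
\end{equation}
Indeed, the first bound is trivial unless $S<\infty$ $\P_y$-a.s., in which case we let $t\to\infty$. The second uses $S\wedge t\leq t$.

Now start at $x$ and write $T\coloneqq T^{(R)}$. By (ii), the event $\{T<S_{(\ell)}\}\in\cF_T$ has probability at least $C_\ell/\Psi(R)$. On this event $V(X_T)\geq R$ by right-continuity. Also $I\geq S\circ\theta_T$ there, because $V(X)\geq r>\ell$ throughout $[T,T+S\circ\theta_T)$. The strong Markov property at $T$ and~\eqref{eq:descent} yield both claims.
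\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:invariant}]
Fix $\ell>\ell_0$ with $\pi(V<\ell)>0$. Almost every path of $V(X)$ is right-continuous with limit superior $\infty$, and so exceeds $\ell+1$ at some positive rational time. Hence there is $\delta>0$ such that
\[
p\coloneqq\P_\pi\big(V(X_0)<\ell,\ V(X_\delta)\geq\ell+1\big)>0.
\]
For $R>r\geq\ell+1$, Lemma~\ref{lem:kac}, the Markov property at time $\delta$ and~\eqref{eq:mean} give
\[
\delta\,\pi(V\geq r)\geq\E_\pi\big[\1{V(X_0)<\ell}\,\E_{X_\delta}[I]\big]\geq p\,C_\ell\,\frac{1/r-1/R}{\varphi(1/r)\Psi(R)}.
\]
For $r<\ell+1$, the last fraction is at most $1/\varphi(1/(\ell+1))$, while $\pi(V\geq r)\geq p$. Thus~\eqref{eq:tail} holds with $c\coloneqq\min\{pC_\ell/\delta,\ p\varphi(1/(\ell+1)),\ 1/2\}$. To get~\eqref{eq:tail_BM}, take $R=2r/(1-q)$ and note that $1/r-1/R\geq1/(2r)$ and $\log\log r\geq1$.
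\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
By Theorem~\ref{thm:invariant} and~\eqref{eq:a}, we have $a(g(r))\leq\underline f(r)\pi(V\geq r)$ for all $r\geq1$. In particular $A(1)\leq\underline f(1)\leq\inf h\leq v(x,t)$, so we may define $s\coloneqq A^{-1}(2v(x,t))$ and $r\coloneqq g^{-1}(s)$. The bounded function $u\coloneqq\underline f(r)\1{V\geq r}$ satisfies $0\leq u\leq f$. Since $g\circ V\geq s$ on $\{V\geq r\}$, it also satisfies $u\leq(h\circ V)/s$. Therefore
\[
\|\P_x(X_t\in\cdot)-\pi\|_f\geq\int_\cX u\,\ud\pi-\E_x[u(X_t)]\geq a(s)-v(x,t)/s=a(s)/2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modulated}]
Fix $\ell>\ell_0$ with $D\subset\{V<\ell\}$. As in the proof of Theorem~\ref{thm:invariant}, there is $\delta>0$ with $p_x\coloneqq\P_x(V(X_\delta)\geq\ell+1)>0$. Define $u_0$ by $G_h(u_0)=\ell+1$. For $u>u_0$ put
\[
r\coloneqq G_h(u),\qquad R\coloneqq r/\eps=2r/(1-q),\qquad t\coloneqq\eps/(r\varphi(1/r))=u/h(r).
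\]
Since $\tau_D(\delta)\geq\delta+S_{(\ell)}\circ\theta_\delta$ and $h$ is non-decreasing, the integral in the theorem is at least $h(r)\,I\circ\theta_\delta$. By the Markov property and~\eqref{eq:prob}, this exceeds $u=h(r)t$ with probability at least $p_xC_\ell(1-2\eps)/\Psi(R)$. The claim follows with $C\coloneqq qp_xC_\ell$.
\end{proof}

\section{Proofs for the examples in Section~\ref{sec:examples}}
\label{sec:examples_proofs}

We write $F\asymp G$ if $F/G$ is bounded away from zero and infinity on $[1,\infty)$.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
By It\^o's formula,
\[
\ud(1/X_t)=(\kappa X_t^{-2-\beta}+2X_t^{-3})\,\ud t-X_t^{-2}\,\ud K_t-\sqrt2X_t^{-2}\,\ud B_t.
\]
As $X\geq1$ and $\beta\leq1$, condition (i) holds with $b=0$ and $\ell_0=1$. For $\ell+1\leq x\leq R$, the probability in (ii) equals $(\Psi(x)-\Psi(\ell))/(\Psi(R)-\Psi(\ell))$, and for $x>R$ it equals one. Since $\Psi'\geq1$, we may take $C_\ell=1$.

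We have $(r^\beta\mathrm e^{\pm U(r)})'=(\beta r^{\beta-1}\pm\kappa)\mathrm e^{\pm U(r)}$, and the bracket has a non-zero limit as $r\to\infty$. L'H\^opital's rule gives
\[
\Psi(r)\asymp r^\beta\mathrm e^{U(r)}\qquad\text{and}\qquad\pi(V\geq r)\asymp r^\beta\mathrm e^{-U(r)}.
\]
In particular $\Psi$ is submultiplicative, because $U(r+s)\leq U(r)+U(s)+\kappa$ and $r+s\leq2rs$ for $r,s\geq1$. For $R=r+r^\beta$ we have $R\leq2r$ and $0\leq U(R)-U(r)\leq\kappa$. Hence
\[
\frac{1/r-1/R}{\varphi(1/r)\Psi(R)}\asymp\frac{r^{\beta-2}}{r^{-2-\beta}\,r^\beta\mathrm e^{U(r)}}=r^\beta\mathrm e^{-U(r)}.\qedhere
\]
\end{proof}

\begin{proof}[Construction for Example~\ref{ex:monotone}]
Fix $\eps$, $q$ and $c_{\eps,q}$. Here $\Psi(r)=\mathrm e^{r-1}$, so there is $k>0$ with $c_{\eps,q}/L_{\eps,q}(r)\geq\mathrm e^{-kr}$ for all $r\geq1$. Since $\sup_{s\leq t}X_s\leq X_0+2\sqrt2\sup_{s\leq t}|B_s|$, the function
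\[
w(x,t)\coloneqq t+10\,\E_x\big[\exp\big(3k\sup\nolimits_{s\leq t}X_s\big)\big]
\]
is finite and increasing in $t$. Choose $\rho\geq2$ which is not an atom of $\P_1(X_1\in\cdot)$ and satisfies $5\mathrm e^{2k(\rho-1)}\geq w(1,1)$. Set $v\coloneqq w+5\mathrm e^{2k(\rho-1)}-w(1,1)$.

Let $\chi$ be a smooth non-decreasing function on $\R$, equal to $1$ on $(-\infty,0]$ and to $10\mathrm e^{k\rho}$ on $[1,\infty)$. For $\eta\in(0,1)$ define
\[
g(r)\coloneqq\mathrm e^{2k(r-1)}\chi\Big(\frac{r-\rho}{\eta}\Big),\qquad
h(r)\coloneqq\mathrm e^{2k(r-1)}\chi\Big(1+\frac{r-\rho}{\eta}\Big),\qquad f_\star\coloneqq h/g.
\]
Then $g$ is an increasing bijection of $[1,\infty)$ and $h(r)\leq10\mathrm e^{3kr}$, so condition (a) holds. Define $a$ by $a(g(r))\coloneqq f_\star(r)\mathrm e^{-kr}$. Then $A(g(r))=h(r)\mathrm e^{-kr}$ increases to infinity, so the modified condition (b) holds too.

We have $a(g(\rho))=10$ and $A(g(\rho))=10\mathrm e^{2k(\rho-1)}=2v(1,1)$. The conclusion would thus read $\|\P_1(X_1\in\cdot)-\pi\|_f\geq5$ for every $\eta$. However, $1\leq f_\star\leq10\mathrm e^{k\rho}$, and $f_\star=1$ outside $(\rho-\eta,\rho+\eta)$. By dominated convergence,
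\[
\|\P_1(X_1\in\cdot)-\pi\|_f\leq\E_1[f(X_1)]+\int_\cX f\,\ud\pi\to2\qquad\text{as $\eta\to0$.}\qedhere
\]
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The lower bounds implied by the $\mathbf L$-drift condition hold for every invariant probability measure of $X$, and their proof needs no recurrence theory. By Proposition~\ref{prop:sharp}, the tail estimate~\eqref{eq:tail}, optimised over $R$, cannot in general be improved by more than a constant factor. We make no such claim for Theorem~\ref{thm:rate}, where the tail of $V(X_t)$ is controlled by a single moment. It would be interesting to find a drift condition under which this last step also loses only a constant.

\end{document}
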